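\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz}
\usepackage{enumitem}
\setlist[enumerate]{label=(\roman*)}
\usepackage[colorlinks]{hyperref}

\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Ab}{\overline{\mathcal{A}}}
\newcommand{\cC}{\mathsf{C}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cop}{\mathrm{copy}}
\newcommand{\samp}{\mathsf{samp}}
\newcommand{\BorelStoch}{\mathsf{BorelStoch}}
\newcommand{\tup}[1]{\langle #1 \rangle}
\newcommand{\ase}[1]{=_{#1\text{-a.s.}}}
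\newcommand{\newterm}[1]{\textbf{#1}}

\title{A Short Proof of the Aldous--Hoover Theorem\\ in Categorical Probability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chen, Fritz, Gonda, Klingler and Lorenzin proved the Aldous--Hoover Theorem for row-column exchangeable arrays in any Markov category with conditionals, countable Kolmogorov products and the Cauchy--Schwarz axiom.
We give a short proof of the strong form of their theorem under the same hypotheses.
The three morphisms of the representation are chosen at the outset, as conditionals of the first row, the first column and the first entry given the rest of the array.
A single lemma then shows that they generate the array one block at a time.
Neither de Finetti's theorem nor the calculus of conditional independence is used.

The same argument handles jointly exchangeable arrays, and it can be adapted to use representability in place of the Cauchy--Schwarz axiom.
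\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

By de Finetti's theorem, an exchangeable sequence can be sampled by drawing one latent variable and then drawing all terms independently given it.
The \newterm{Aldous--Hoover Theorem} \cite{aldous81,aldous85,hoover} is the corresponding statement for an infinite matrix whose distribution does not change when rows or columns are permuted.
Here one needs a global latent variable, one more for each row, and one more for each column.

Both results have been proved in the setting of \newterm{Markov categories} \cite{chojacobs,fritz}, where measure theory is replaced by a few axioms on the flow of information.
The synthetic de Finetti Theorem is due to Fritz, Gonda and Perrone \cite{fgp}.
The synthetic Aldous--Hoover Theorem, due to Chen, Fritz, Gonda, Klingler and Lorenzin \cite{cfgkl}, informally reads as follows.

\begin{theorem*}
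Under Assumption~\ref{ass:main}, a row-column exchangeable state $p \colon I \to X^{\N\times\N}$ can be sampled by drawing a global variable $t$, then independently $r_i$ from $f(t)$ and $c_j$ from $g(t)$ for all $i$ and $j$, and finally each entry $(i,j)$ independently from $h(r_i,t,c_j)$, for suitable morphisms $f$, $g$ and $h$.
\end{theorem*}

Its strong form (Theorem~\ref{thm:strong}) also identifies the latent variables with parts of the array itself.
The two proofs in \cite{cfgkl}, which are the only synthetic ones we know of, both pass through de Finetti's theorem, a shift covariance theorem and three conditional independence lemmas.
The purpose of this note is to give a direct proof.

The idea can be explained with the illustration used in \cite{cfgkl}, a chess tournament between two infinite teams.
Suppose that we want to forecast the results of one player within an infinite subtournament, knowing all games of the subtournament in which she does not take part.
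Would it help to also know the remaining games of the full tournament in which she does not take part?
It would not.
The subtournament has the same distribution as the full one, so the two forecasts are equally good, and information that does not improve a forecast does not change it.
The same reasoning applies to a single game.
We call this statement the \newterm{Screening Lemma}, and the theorem follows by applying it to one block of the array after another.

The probabilistic ideas behind this are classical.
Using the tails of the array as latent variables goes back to Aldous \cite[Section~14]{aldous85}; see also Austin \cite{austin08,austin13}.
The principle about forecasts is Kallenberg's lemma on contraction and independence \cite[Lemma~1.3]{kallenberg}, which is a basic tool of his treatment of arrays \cite[Chapter~7]{kallenberg} and whose second moment argument is already in \cite[Section~3]{aldous85}.
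Related synthetic second moment arguments appear in \cite[Propositions~2.10 and~3.7]{cfgkl} and \cite[Lemma~3.8]{ep}, and the order in which we add blocks is that of \cite[Section~4.2]{cfgkl}.
We contribute two things.
The first is the observation that Kallenberg's lemma follows from the Cauchy--Schwarz axiom in one line.
The second is the Screening Lemma, which treats rows, columns and entries at once and yields the sampling steps themselves, with morphisms fixed in advance.
There are then no independence relations to combine and no conditionals to compare.

\subsection*{Summary}

Section~\ref{sec:prelims} recalls the axioms and proves two short lemmas.
The theorem is stated in Section~\ref{sec:statements}, the Screening Lemma is proved in Section~\ref{sec:screening}, and Section~\ref{sec:proof} completes the proof.
From the literature we use only definitions and the elementary properties of Kolmogorov products listed in Section~\ref{sec:markov}.

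The appendices are not needed for the main proof.
They answer two questions left open in \cite{cfgkl}: Appendix~\ref{sec:rep} replaces the Cauchy--Schwarz axiom by a.s.-compatible representability, and Appendix~\ref{sec:joint} treats joint exchangeability.

\section{Preliminaries}\label{sec:prelims}

\subsection{Markov Categories and the Three Axioms}\label{sec:markov}

A \newterm{Markov category} \cite{fritz} is a symmetric monoidal category with terminal unit $I$ in which each object $Z$ carries a commutative comonoid structure $\cop_Z \colon Z \to Z \otimes Z$, compatibly with $\otimes$.
Morphisms out of $I$ are \newterm{states}, and morphisms that commute with copying are \newterm{deterministic}.
We denote composition by juxtaposition.
For $u$ and $v$ with a common domain we write
\[
  \tup{u,v} := (u \otimes v)\,\cop,
\]
and likewise for longer tuples.
Two rules will be used without comment:
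\[
  (a \otimes b)\tup{u,v} = \tup{au,bv},
  \qquad\qquad
  \tup{u,v}\,d = \tup{ud,vd} \quad \text{if $d$ is deterministic.}
\]
As usual, $k \ase{q} l$ means $\tup{k,\id}\,q = \tup{l,\id}\,q$.

\begin{assumption}\label{ass:main}
The Markov category $\cC$ has the following properties.
\begin{enumerate}
\item It has \newterm{conditionals}.
We need these only for states: every $\pi \colon I \to Y \otimes Z$ with $Z$-marginal $q$ can be written as $\pi = \tup{k,\id}\,q$ for some $k \colon Z \to Y$, called a conditional given $Z$.

\item It has countable \newterm{Kolmogorov products} \cite{fr}.
In particular, for each countable set $S$ there is an object $X^S$ with deterministic projections to the finite tensor powers $X^F$, $F \subseteq S$, such that morphisms into $X^S \otimes Y$ correspond bijectively to compatible families of morphisms into the $X^F \otimes Y$.

\item It satisfies the \newterm{Cauchy--Schwarz axiom} \cite[Definition~2.6]{cfgkl}: for all $k,l \colon Z \to Y$ and all $q$ with codomain $Z$,
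\[
  \tup{k,k}\,q = \tup{k,l}\,q = \tup{l,l}\,q
  \qquad\Longrightarrow\qquad
  k \ase{q} l .
\]
\end{enumerate}
\end{assumption}

These are the hypotheses of \cite{cfgkl}.
They hold in $\BorelStoch$, the category of standard Borel spaces and Markov kernels \cite[Example~2.2]{cfgkl}.

By the universal property in (ii), an injection $\varphi \colon S' \to S$ induces a deterministic morphism $X^\varphi \colon X^S \to X^{S'}$ whose output $s$ is the input $\varphi(s)$.
This assignment is contravariantly functorial, and the projections give an isomorphism $X^{S \sqcup S'} \cong X^S \otimes X^{S'}$.

\begin{notation}
Given a state $p \colon I \to \Omega$ and morphisms $u,v \colon \Omega \to Y$, we write $u \sim v$ if $up = vp$.
This is equality in distribution, and it is preserved by postcomposition.
For deterministic $y$ and $z$ with domain $\Omega$, a \newterm{conditional of $y$ given $z$} is a conditional of the state $\tup{y,z}\,p$, that is, a morphism $k$ with
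\[
  \tup{y,z} \sim \tup{kz,z}.
\]
\end{notation}

\subsection{The Contraction Lemma}

The Cauchy--Schwarz axiom enters only through the following synthetic version of \cite[Lemma~1.3]{kallenberg}.

\begin{lemma}[Contraction Lemma]\label{lem:contraction}
Let $p \colon I \to \Omega$ be a state, and let $y \colon \Omega \to Y$, $z \colon \Omega \to Z$ and $d \colon Z \to Z$ be deterministic.
Then for every $k \colon Z \to Y$,
\[
  \tup{y,dz} \sim \tup{y,z} \sim \tup{kz,z}
  \qquad\Longrightarrow\qquad
  \tup{y,z} \sim \tup{kdz,z}.
\]
\end{lemma}

\begin{proof}
We have
\[
  \tup{kz,kdz} \sim \tup{y,kdz} \sim \tup{y,kz} \sim \tup{kz,kz} \sim \tup{kdz,kdz}.
\]
The first and third steps postcompose the second hypothesis with $\id \otimes kd$ and $\id \otimes k$, respectively.
The second step postcomposes the first hypothesis with $\id \otimes k$.
The last step postcomposes its marginal $z \sim dz$ with $\tup{k,k}$.
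The Cauchy--Schwarz axiom for $q = zp$ and $l = kd$ now gives $\tup{kdz,z} \sim \tup{kz,z} \sim \tup{y,z}$.
\end{proof}

\subsection{Arrays and Embeddings}

Let $\N = \{1,2,\dots\}$, and from now on let $\Omega = X^{\N\times\N}$.
The elements of $\N\times\N$ are called \newterm{cells}, and $x_S \colon \Omega \to X^S$ denotes the projection onto a set $S$ of cells.
An \newterm{embedding} is a map $\varphi = \alpha \times \beta$ on cells with $\alpha,\beta \colon \N \to \N$ injective.
We call it a \newterm{finite permutation} if both $\alpha$ and $\beta$ are permutations moving only finitely many points.

\begin{definition}
A state $p \colon I \to \Omega$ is \newterm{row-column exchangeable} if $X^\sigma p = p$ for every finite permutation $\sigma$.
\end{definition}

The next observation is standard.

\begin{lemma}\label{lem:embedding}
On any finite set $F$ of cells, an embedding $\varphi$ agrees with some finite permutation $\sigma$.
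If $p$ is row-column exchangeable, then $X^\varphi p = p$, and hence $uX^\varphi \sim u$ for all $u$ with domain $\Omega$.
\end{lemma}

\begin{proof}
An injection from a finite subset of $\N$ into $\N$ extends to a permutation moving finitely many points, which gives $\sigma$.
Then $x_F X^\varphi p = x_F X^\sigma p = x_F\, p$, and finite marginals determine a state.
\end{proof}

\section{The Synthetic Aldous--Hoover Theorem}

\subsection{Statements}\label{sec:statements}

For $n \in \N$, put $\A = \{1,\dots,n\}$ and $\Ab = \N \setminus \A$.
The cells split into finitely many \newterm{blocks}, where $i$ and $j$ range over $\A$:
\[
\renewcommand{\arraystretch}{1.6}
\begin{array}{c|c}
  \text{the \newterm{entries} } \{(i,j)\} & \text{the \newterm{row tails} } \{i\} \times \Ab \\ \hline
  \text{the \newterm{column tails} } \Ab \times \{j\} & \text{the \newterm{tail} } \Ab \times \Ab
\end{array}
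\]
We always identify an infinite subset of $\N$ with $\N$ through its increasing enumeration.
Listing the tail, the row tails, the column tails and the entries in this order gives
\begin{equation}\label{eq:split}
  \Omega \cong W \otimes X^{\A\times\A},
  \qquad\text{where}\qquad
  W = X^{\N\times\N} \otimes (X^\N)^{\otimes n} \otimes (X^\N)^{\otimes n}.
\end{equation}
Let $t, r_1,\dots,r_n, c_1,\dots,c_n$ be the projections of $W$ onto its $2n+1$ factors.
The following is \cite[Theorem~3.6]{cfgkl}; Figure~\ref{fig:AH} shows it as a string diagram.

\begin{theorem}[Synthetic Aldous--Hoover Theorem, strong form]\label{thm:strong}
Let $\cC$ satisfy Assumption~\ref{ass:main}, and let $p \colon I \to X^{\N\times\N}$ be row-column exchangeable.
Then there are morphisms
\[
  f,g \colon X^{\N\times\N} \to X^\N,
  \qquad
  h \colon X^\N \otimes X^{\N\times\N} \otimes X^\N \to X
\]
such that for every $n$, up to the isomorphism \eqref{eq:split},
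\begin{equation}\label{eq:AH}
  p \;=\;
  \bigl\langle \id_W,\ \bigl(h\tup{r_i,t,c_j}\bigr)_{i,j \in \A} \bigr\rangle
  \circ
  \bigl\langle \id,\ \underbrace{f,\dots,f}_{n},\ \underbrace{g,\dots,g}_{n} \bigr\rangle
  \circ p .
\end{equation}
\end{theorem}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.8,
    box/.style={draw,fill=white,minimum size=6mm},
    dot/.style={circle,fill,inner sep=1.5pt}]
  \draw[densely dotted,rounded corners] (-3.4,1.45) rectangle (0.8,4.65);
  \draw[densely dotted,rounded corners] (-0.8,1.25) rectangle (3.4,4.45);
  \node[font=\scriptsize] at (-2.75,4.3) {$i\in\A$};
  \node[font=\scriptsize] at (2.75,4.1) {$j\in\A$};
  \node[box] (p) at (0,-0.4) {$p$};
  \node[dot] (t) at (0,0.5) {};
  \node[box] (f) at (-2,2.1) {$f$};
  \node[box] (g) at (2,2.1) {$g$};
  \node[dot] (r) at (-2,3) {};
  \node[dot] (c) at (2,3) {};
  \node[box] (h) at (0,3.8) {$h$};
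  \draw (p) -- (t) -- (h);
  \draw (t) to[out=170,in=-90] (f);
  \draw (t) to[out=20,in=-90] (g);
  \draw (f) -- (r) -- (-2,5.1) node[above] {$X^{\{i\}\times\Ab}$};
  \draw (g) -- (c) -- (2,5.1) node[above] {$X^{\Ab\times\{j\}}$};
  \draw (r) to[out=0,in=-120] (h);
  \draw (c) to[out=180,in=-60] (h);
  \draw (h) -- (0,5.1) node[above] {$X^{\{(i,j)\}}$};
  \draw (t) to[out=0,in=-90] (4.4,1.8) -- (4.4,5.1) node[above] {$X^{\Ab\times\Ab}$};
\end{tikzpicture}
\caption{The right-hand side of \eqref{eq:AH} in the plate notation of \cite{cfgkl}.
The contents of a dotted plate are repeated for each value of its index, and wires entering a plate are copied.}
\label{fig:AH}
\end{figure}

Since $f$, $g$ and $h$ do not depend on $n$, we also obtain the version from the introduction, which is \cite[Theorem~3.2]{cfgkl}.

\begin{corollary}[Synthetic Aldous--Hoover Theorem, weak form]\label{cor:weak}
In the situation of Theorem~\ref{thm:strong}, $p$ is the unique state whose marginal on each square $\A\times\A$ is
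\[
  \bigl\langle \bigl(h\tup{r_i,t,c_j}\bigr)_{i,j \in \A} \bigr\rangle
  \circ \tup{\id,f,\dots,f,g,\dots,g} \circ p .
\]
\end{corollary}

\begin{proof}
Discard $W$ in \eqref{eq:AH}.
Uniqueness holds because every finite set of cells lies in a square.
\end{proof}

In $\BorelStoch$, each of $p$, $f$, $g$ and $h$ is a measurable function of its input and an independent uniform variable.
Substituting these functions gives the classical representation by four uniform variables per entry.

\subsection{The Screening Lemma}\label{sec:screening}

Fix a row-column exchangeable state $p$.
Let $L$ be the first row, the first column or the single cell $(1,1)$, and let $M$ be its complement.
For an embedding $\varphi$, let $L_\varphi$ be the full row, the full column or the single cell, respectively, that contains $\varphi(1,1)$.
Since $\varphi$ is a product of injections, we have $\varphi^{-1}(L_\varphi) = L$.

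The morphism $X^\varphi$ extracts a subarray.
The lemma says that a rule for predicting $L$ from $M$, applied within this subarray, remains correct jointly with everything outside $L_\varphi$.

\begin{lemma}[Screening Lemma]\label{lem:screening}
Let $k$ be a conditional of $x_L$ given $x_M$.
Then for every embedding $\varphi$ and every set of cells $D$ disjoint from $L_\varphi$,
\[
  \tup{x_L X^\varphi,\ x_D} \;\sim\; \tup{k\, x_M X^\varphi,\ x_D}.
\]
\end{lemma}

\begin{proof}
By the universal property of $X^L$, it suffices to prove this after projecting the first output to $X^F$, for each finite $F \subseteq L$ containing $(1,1)$.
Let $k_F$ be $k$ followed by this projection.
Choose a finite permutation $\sigma$ that agrees with $\varphi$ on $F$, and put
\[
  y = x_F X^\varphi = x_F X^\sigma,
  \qquad
  z = x_M X^\sigma,
  \qquad
  w = x_M X^\varphi .
\]
We have $L_\sigma = L_\varphi$, so $\sigma(M)$ is the whole complement of $L_\varphi$ and therefore contains both $\varphi(M)$ and $D$.
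Thus $w = dz$ and $x_D = mz$, where $d$ and $m$ are the deterministic morphisms induced by the injections $\sigma^{-1}\varphi \colon M \to M$ and $\sigma^{-1} \colon D \to M$.
By Lemma~\ref{lem:embedding},
\[
  \tup{y,w} \sim \tup{x_F,x_M},
  \qquad
  \tup{y,z} \sim \tup{x_F,x_M},
  \qquad
  \tup{k_F z,z} \sim \tup{k_F x_M,x_M} \sim \tup{x_F,x_M}.
\]
So Lemma~\ref{lem:contraction} applies and gives $\tup{y,z} \sim \tup{k_F w,z}$.
Postcomposing with $\id \otimes m$ yields $\tup{y,x_D} \sim \tup{k_F w,x_D}$, as required.
\end{proof}

\subsection{Proof of the Theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:strong}]
Let $f$, $g$ and $h$ be conditionals of $x_L$ given $x_M$, with $L$ the first row, the first column and the cell $(1,1)$, respectively.
They have the required types.
Indeed, in the first two cases $M$ is again an infinite array.
In the third, $M$ consists of the rest of the first row, the array $\{2,3,\dots\}^2$ and the rest of the first column.

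Now fix $n$.
Let $\tau$ and $\alpha_i$ be the increasing enumerations of $\Ab$ and of $\{i\} \cup \Ab$.
Every block $K$ other than the tail has the form $\varphi(L)$, as follows.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|c|c|l|l}
  K = \varphi(L) & k & \varphi & \varphi(M) & L_\varphi \\ \hline
  \text{row tail } i    & f & \alpha_i \times \tau     & \text{tail} & \text{row } i \\
  \text{column tail } j & g & \tau \times \alpha_j     & \text{tail} & \text{column } j \\
  \text{entry } (i,j)   & h & \alpha_i \times \alpha_j & \text{row tail $i$, tail, column tail $j$} & \text{cell } (i,j)
\end{array}
\]
Order the blocks as in \eqref{eq:split}, and let $D$ be the union of the blocks preceding $K$.
In each line of the table, $D$ contains $\varphi(M)$ and is disjoint from $L_\varphi$.
Let $e$ be the projection of $X^D$ onto the blocks in $\varphi(M)$.
Under our identifications, $x_L X^\varphi = x_K$ and $x_M X^\varphi = e\,x_D$, so Lemma~\ref{lem:screening} says that
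\begin{equation}\label{eq:step}
  x_{D \cup K}\, p \;=\; \tup{\id,\, ke}\; x_D\, p .
\end{equation}
In words, adding the block $K$ amounts to attaching one box $k$ to copies of the blocks in $\varphi(M)$.

The marginal of $p$ on the tail is $X^{\tau\times\tau}p = p$ by Lemma~\ref{lem:embedding}.
Starting from there, apply \eqref{eq:step} to each further block in turn.
By coassociativity of copying, the first $2n$ steps compose to $\tup{\id,f,\dots,f,g,\dots,g}$, and the remaining $n^2$ steps compose to $\tup{\id_W,(h\tup{r_i,t,c_j})_{i,j\in\A}}$.
This is \eqref{eq:AH}.
\end{proof}

\begin{remark}[Comparison with the earlier proofs]
Lemmas~\ref{lem:contraction} and~\ref{lem:screening} take the place of the following ingredients of \cite{cfgkl}:
\begin{itemize}
\item the shift invariance and shift covariance results (Propositions~2.10 and~3.7, Corollary~3.8);
\item the de Finetti Theorem (Theorem~2.11), whose proof in turn relies on that of \cite{fgp};
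\item the semigraphoid properties and the Partition Lemma (Lemmas~2.5 and~2.16);
\item the three independence lemmas (Lemmas~3.9--3.11);
\item the closing argument that one morphism $h$ serves for all entries.
\end{itemize}
The ordered Markov property, used for the second proof in \cite{cfgkl}, is not needed either.
\end{remark}

\appendix

\section{Representability in Place of the Cauchy--Schwarz Axiom}\label{sec:rep}

A Markov category is \newterm{representable} \cite{fgpr} if each object $Y$ has a morphism $\samp \colon PY \to Y$ such that every $k \colon Z \to Y$ equals $\samp\, k^\sharp$ for a unique deterministic $k^\sharp \colon Z \to PY$.
Uniqueness gives $(kd)^\sharp = k^\sharp d$ for deterministic $d$.
The category is \newterm{a.s.-compatibly representable} if moreover $k \ase{q} l$ implies $k^\sharp \ase{q} l^\sharp$.
This is the hypothesis of the de Finetti Theorem in \cite{fgp}, and a footnote in \cite[Section~2.4]{cfgkl} leaves open whether it suffices for the Aldous--Hoover Theorem.
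It does, because the Screening Lemma deals with only finitely many outputs at a time, so that the method of \cite[Proposition~4.5]{fgp} applies.

\begin{theorem}
Theorem~\ref{thm:strong} remains true if the Cauchy--Schwarz axiom is replaced by a.s.-compatible representability.
\end{theorem}

\begin{proof}
Only the appeal to Lemma~\ref{lem:contraction} in the proof of Lemma~\ref{lem:screening} has to be replaced.
In the notation of that proof, put $q = x_M p = zp$ and $\pi = \tup{x_F,x_M}\,p = \tup{k_F,\id}\,q$.
We must show that $k_F d \ase{q} k_F$.

An embedding $\rho$ that fixes $F$ pointwise maps $M$ into itself, because $(1,1) \in F$.
It therefore induces $d_\rho \colon X^M \to X^M$, and Lemma~\ref{lem:embedding} gives $(\id \otimes d_\rho)\pi = \pi$ and $d_\rho q = q$.
The morphism $d$ is $d_\theta$ for $\theta = \sigma^{-1}\varphi$.

Suppose first that $\rho$ is a finite permutation.
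Then $d_\rho$ is invertible, and we can cancel it in
\[
  (\id \otimes d_\rho)\tup{k_F d_\rho,\id}\,q = \tup{k_F,\id}\,d_\rho q = \pi = (\id \otimes d_\rho)\pi
\]
to get $k_F d_\rho \ase{q} k_F$.
Hence $u = k_F^\sharp$ satisfies $u d_\rho \ase{q} u$, and so
\[
  \tup{u,d_\rho}\,q = \tup{u d_\rho,d_\rho}\,q = \tup{u,\id}\,q .
\]
For each finite $G \subseteq M$, the embedding $\theta$ agrees with such a $\rho$ on $F \cup G$.
The universal property of $X^M$ thus gives $\tup{u,d}\,q = \tup{u,\id}\,q$.
Postcomposing with $\id \otimes u$ and using that $u$ is deterministic, we find $\tup{u,ud}\,q = \cop\, u q$.

Finally, let $b$ be a conditional of $\tup{u,ud,\id}\,q$ given its first two outputs.
Then
\[
  \tup{u,ud,\id}\,q = \tup{\id,b}\,\cop\, uq = \tup{\id,\id,b\,\cop}\,uq .
\]
On the right, discarding the first output has the same effect as discarding the second.
Therefore $ud \ase{q} u$, and postcomposing with $\samp$ gives $k_F d \ase{q} k_F$.
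\end{proof}

\section{Jointly Exchangeable Arrays}\label{sec:joint}

A state $p \colon I \to X^{\N\times\N}$ is \newterm{jointly exchangeable} if it is invariant under the finite permutations of the form $\sigma \times \sigma$.
A synthetic treatment of this case is proposed as future work in \cite[Section~1]{cfgkl}.
The appropriate blocks are the tail, the \newterm{vertex blocks} $V_i = (\{i\} \cup \Ab)^2 \setminus \Ab^2$ for $i \in \A$, and the \newterm{edge blocks} $\{(i,j),(j,i)\}$ for $i<j$ in $\A$.
Increasing enumeration identifies each $V_i$ with the union $V$ of the first row and the first column.
Let $t,v_1,\dots,v_n$ be the projections of $X^{\N\times\N} \otimes (X^V)^{\otimes n}$ onto its factors.

\begin{theorem}
Let $\cC$ satisfy Assumption~\ref{ass:main}, and let $p$ be jointly exchangeable.
Then there are $f \colon X^{\N\times\N} \to X^V$ and $h \colon X^V \otimes X^{\N\times\N} \otimes X^V \to X \otimes X$ such that for every $n$, up to the decomposition into blocks,
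\[
  p = \bigl\langle \id,\ \bigl(h\tup{v_i,t,v_j}\bigr)_{1 \le i<j \le n} \bigr\rangle \circ \tup{\id,f,\dots,f} \circ p .
\]
\end{theorem}

\begin{proof}
Allow only embeddings of the form $\varphi = \alpha \times \alpha$.
Lemma~\ref{lem:embedding} holds for these with the same proof.
Take either $L = V$, with $L_\varphi$ the union of row $\alpha(1)$ and column $\alpha(1)$, or $L = \{(1,2),(2,1)\}$, with $L_\varphi = \varphi(L)$.
In both cases $\varphi^{-1}(L_\varphi) = L$, and $L_\varphi$ is determined by the value of $\varphi$ at one cell of $L$, namely $(1,1)$ or $(1,2)$.
So the proof of Lemma~\ref{lem:screening} applies unchanged once we require $F$ to contain that cell.

Let $f$ and $h$ be conditionals of $x_L$ given $x_M$ for these two choices of $L$.
For the vertex block $V_i$, let $\alpha$ enumerate $\{i\} \cup \Ab$, so that $\varphi(M)$ is the tail.
For the edge block of $i<j$, let $\alpha$ enumerate $\{i,j\} \cup \Ab$, so that $\varphi(M)$ is the union of $V_i$, the tail and $V_j$.
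List the tail first, then the vertex blocks, and then the edge blocks.
The union $D$ of the blocks preceding a given one contains $\varphi(M)$ and is disjoint from $L_\varphi$.
Hence \eqref{eq:step} holds at each step, and composing these steps gives the claim.
\end{proof}

\end{document}
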